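\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}

\title{The Information in Anonymous Belief Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the distribution of priors in a Bayesian population can be estimated from anonymous reports of conditional beliefs. Each of $n$ agents is asked about every event in a given family. Answers carry noise of size $\delta$, are missing with positive probability, and are not linked across events. For every family of events we find the minimax rate of estimation. The survey is worth $N$ directly observed priors, where $N$ is given by an explicit max--min formula over partitions of the events. It follows that a design has a finite capacity $\delta^{-\kappa}$ that no number of respondents can exceed, and that $\kappa>0$ exactly when the graph of the events is nonseparable. Beyond capacity, the distribution can at first still be estimated although almost no respondent can be re-identified. A second sharp threshold marks the point at which estimation fails.

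(JEL: C14, C83, D83)
\end{abstract}

\section{Introduction}

Surveys of subjective probabilities are a standard way to measure disagreement \citep{manski2004}. When there are many states, respondents are more easily asked for conditional beliefs on small events than for a whole prior. When the answers are released anonymously, the analyst holds one list of answers for each event and does not know which entries come from the same person. How much do such lists reveal about the distribution of priors?

\citet{cmm2026} pose this problem and study its exact version. Join two states if some elicited event contains both. They show that a generic population of $n$ agents is identified if this graph is nonseparable, and is not identified if it is separable. Their positive result rests on exact arithmetic: around a cycle of the graph one agent's odds multiply to one, whereas odds taken from different agents generically do not.

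Reported probabilities are not exact \citep{manski2010}. With noise, many false combinations of answers pass the same test, and their number grows with the number of respondents. An analyst therefore needs more than identification. She needs to know how precise the answers must be, how many people to ask, which events to ask about, and what accuracy to expect. This paper answers these questions, up to constant factors, for every family of events.

Priors are drawn from an unknown smooth distribution. Each agent reports her posterior on each event with an error of size $\delta$ in the log-odds, and skips each question with a positive probability, which may be as small as we like. The analyst wants the distribution of priors or, more generally, of posteriors on some event that may not have been asked about.

Our main result is that the smallest achievable error is the one that would result from directly observing the beliefs of
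\[
 N=\max_{B}\ \min_{\cP}\ n^{2-|\cP|}\,\delta^{-\nu(\cP)}
\]
agents. Here $B$ ranges over the subfamilies of events that would determine one agent's belief, and $\cP$ ranges over the partitions of $B$. The integer $\nu(\cP)$ counts the restrictions that Bayes' rule imposes across the blocks of $\cP$. The estimator that attains this rate makes no attempt to match answers.

The formula gives a nonseparable design two critical exponents $\kappa<\lambda$. As long as $n\le\delta^{-\kappa}$, anonymity costs only a constant factor. When $n$ is between $\delta^{-\kappa}$ and $\delta^{-\lambda}$, the distribution can still be estimated, but the answers of almost no respondent can be reassembled into a prior. When $n\geq\delta^{-\lambda}$, no consistent estimator exists. Additional respondents can thus destroy information, and no survey is worth more than $\delta^{-\kappa}$ observed priors.

The exponent $\kappa$ is positive exactly for nonseparable designs, which is the dichotomy of \citet{cmm2026}. It also ranks designs that their criterion treats alike. On ten states, a cycle of binary events has $\kappa=1/9$, the family of all pairs has $\kappa=9/11$, and the family of all triples has $\kappa=33/17$. We show that the cycle is always a worst nonseparable design, and we find the largest $\kappa$ attainable with events of any given size.

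\section{The model}

Let $X=\{0,1,\dots,D\}$, with $D\ge2$, be the set of states. A \emph{design} $\Sigma$ is a family of events, each containing at least two states. For $B\subseteq\Sigma$, write $x\sim_B y$ if some event in $B$ contains both $x$ and $y$. We assume that the graph $(X,\sim_\Sigma)$ is connected. It is \emph{nonseparable} if it stays connected after the removal of any one state, and \emph{separable} otherwise.

We describe a full-support prior $p$ by its log-odds $u_x=\log(p_x/p_0)$, and regard $u$ both as a point of $\R^D$ and as a point of $\R^X$ with $u_0=0$. For an event $E$, let $H_E\subseteq\R^X$ be the space of vectors that vanish outside $E$ and sum to zero. Let $L_E$ be the orthogonal projection onto $H_E$. Then $L_Eu$ is the vector of centered logarithms of $p(\cdot|E)$, so knowing one is the same as knowing the other.

Agents $i=1,\dots,n$ have independent priors $u_i$ with density $f$ on $\R^D$. Agent $i$ answers the question about $E$ with probability $\rho$, and her answer is
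\[
 Y_{i,E}=L_Eu_i+\delta\,\varepsilon_{i,E},
\]
where $\delta\in(0,1]$ and $\varepsilon_{i,E}$ is standard normal on $H_E$. Priors, errors and response decisions are mutually independent.\footnote{Equivalently, everyone answers every question, but with probability $1-\rho$ gives the default answer that all states in $E$ are equally likely. On such answers in surveys, see \citet{fischhoff1999}.} The analyst knows $n$, $\delta$ and $\rho$. For each $E\in\Sigma$ she observes the unordered list of answers about $E$. We denote this collection of lists by $\mu_n$.

Fix an integer $s>D/2$. The density $f$ belongs to the class $\cF$ of $s$ times continuously differentiable densities that vanish outside $[-1,1]^D$ and whose derivatives of orders $0,\dots,s$ are bounded by $\Gamma$.\footnote{Any other bound on the log-odds reduces to this one by rescaling $u$ and $\delta$.} We take $\Gamma$ large enough that some density $f_0$, positive on $(-1,1)^D$, satisfies these conditions with $\Gamma-1$ in place of $\Gamma$.

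The analyst's target is the distribution $\pi_A$ of $p(\cdot|A)$, for a set $A\subseteq X$ with $|A|=a+1\ge2$. We label the states so that $0\in A$. The case $A=X$ is the distribution of priors. Her \emph{minimax risk} is
\[
 R_A(n,\delta)=\inf_{\hat\pi}\ \sup_{f\in\cF}\ \Ex_f\,d_{\mathrm{TV}}\bigl(\hat\pi(\mu_n),\pi_A\bigr),
\]
where $d_{\mathrm{TV}}$ is total variation distance. If the $n$ priors were observed directly, this risk would have the classical order $n^{-s/(2s+a)}$ of density estimation. We write $\lesssim$, $\gtrsim$ and $\asymp$ for relations that hold up to positive constants depending only on $X,\Sigma,A,\rho,s,\Gamma$ and $f_0$.

Next we count restrictions. For $B\subseteq\Sigma$, let $W_B=\sum_{E\in B}H_E$ and $r(B)=\dim W_B$. Thus $r(B)$ is $|X|$ minus the number of components of $(X,\sim_B)$, and it is the rank of $L_B=(L_E)_{E\in B}$. We say that $B$ \emph{connects} $A$ if $A$ lies in one component of $(X,\sim_B)$. For a partition $\cP$ of $B$, let
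\[
 \nu(\cP)=\sum_{C\in\cP}r(C)-r(B).
\]
To interpret this number, write $\zeta(C)=\sum_{E\in C}\zeta_E$ for $\zeta\in\prod_{E\in B}H_E$, and let $Z_B=\{\zeta:\zeta(B)=0\}$. Each $\zeta\in Z_B$ gives a restriction $\sum_E\zeta_E\cdot L_Eu=0$ that one agent's noiseless answers must satisfy. The map $\zeta\mapsto(\zeta(C))_{C\in\cP}$ sends $Z_B$ onto $\{w\in\prod_C W_C:\sum_Cw_C=0\}$. Hence
\begin{equation}\label{eq:rank}
 \text{the map }\ \zeta\mapsto(\zeta(C))_{C\in\cP}\ \text{ has rank }\nu(\cP)\text{ on }Z_B .
\end{equation}
In words, $\nu(\cP)$ restrictions remain to be checked when each block of $\cP$ is answered by a different agent. Finally, define the \emph{effective sample size} $N_A$ by
\begin{equation}\label{eq:N}
 N(B)=\min_{\cP\text{ a partition of }B}n^{2-|\cP|}\delta^{-\nu(\cP)},
 \qquad N_A=\max_{B\text{ connects }A}N(B).
\end{equation}
The partition with one block shows that $N_A\le n$. The following example explains the other terms.

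\begin{example}\label{ex:triangle}
Let $X=\{0,1,2\}$ and let $\Sigma$ consist of the three pairs. One agent's three log-odds, taken around the triangle, sum to nearly zero. There are about $n^3$ ways to choose one answer from each list. About $n$ of these triples are genuine, and about $n^3\delta$ others have a sum within $\delta$ of zero by chance. Genuine triples can be picked out only if $n^3\delta$ is small compared with $n$.

The analyst can do something else: she can count the nearly consistent triples in a region of the simplex. The genuine ones add about $n$ to this count, while chance fluctuations are about $\sqrt{n^3\delta}$. The squared ratio of these quantities is $1/(n\delta)$, which is the term of \eqref{eq:N} for the partition into singletons. Indeed
\[
 N_X=\max\bigl\{1,\ \min\{n,\ 1/(n\delta)\}\bigr\}.
\]
This rises until $n=\delta^{-1/2}$ and falls back to one at $n=\delta^{-1}$.
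\end{example}

\section{Estimation}

The reasoning in Example~\ref{ex:triangle} is heuristic and considers only one estimator. Our main result shows that \eqref{eq:N} is correct for every design and that no estimator does better.

\begin{theorem}\label{thm:main}
Let $0<\rho<1$. For every design $\Sigma$, every target $A$, and all $n$ and $\delta$ with $n\delta^s\le1$,
\[
 R_A(n,\delta)\ \asymp\ \min\Bigl\{1,\ N_A^{-s/(2s+a)}\Bigr\}.
\]
The lower bound holds for all $n$ and $\delta$. So does the upper bound, provided that $s\ge2D$ and $A$ is not contained in the union of two events of $\Sigma$, possibly equal, that share at least two states.
\end{theorem}

We make two remarks on the assumptions.
\begin{itemize}
\item The condition $n\delta^s\le1$ ensures that the features of $f$ at scale $\delta$ are smaller than sampling fluctuations. By the last sentence of the theorem, it is no restriction for sufficiently smooth densities unless two overlapping questions already cover the target.
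\item The upper bound also holds for $\rho=1$. The proof of the lower bound uses $\rho<1$, but its constant deteriorates only as a fixed power of $1-\rho$. A nonresponse rate of $n^{-o(1)}$ therefore gives the same risk up to a factor $n^{o(1)}$.
\end{itemize}

The proof uses three lemmas. The first constructs the estimator. The second bounds the response of any statistic to a set of answers that could have come from several different agents. The third measures how different such answers look from those of one agent.

Let $\Lambda_A$ be the set of integer vectors in $H_A$, so that $\Lambda_X\cong\mathbb Z^D$. For $\eta\in\Lambda_X$ let $\phi(\eta)=\int e^{\ii\eta\cdot u}f(u)\,du$. These are the Fourier coefficients of $f$ on $[-\pi,\pi]^D$. By Parseval's identity and, for the last bound, Cauchy--Schwarz and $s>D/2$,
\begin{equation}\label{eq:fourier}
 \sum_\eta(1+|\eta|)^{2s}|\phi(\eta)|^2\lesssim1,\qquad
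 |\phi(\eta)|\lesssim(1+|\eta|)^{-s},\qquad \sum_\eta|\phi(\eta)|\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:estimator}
Suppose that $n\delta^s\le1$, that $B$ connects $A$, and that $\nu(\cP)>0$ for every partition of $B$ into two blocks. For each $\eta\in\Lambda_A$ with $|\eta|\le1/\delta$ there is a statistic $\hat\phi(\eta)$ such that, for all $f\in\cF$,
\[
 \Ex_f\bigl|\hat\phi(\eta)-\phi(\eta)\bigr|^2\lesssim\frac1{N(B)},\qquad
 \bigl|\Ex_f\hat\phi(\eta)-\phi(\eta)\bigr|\lesssim\delta^s .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Splitting $\eta$ among the events.}
Write $\eta=\sum_{x\in A}\eta_x(e_x-e_0)$, where the $e_x$ are the unit vectors, and route each $e_x-e_0$ along a path in $(X,\sim_B)$. This gives an integer vector $\xi^\eta\in\prod_{E\in B}H_E$ with $\xi^\eta(B)=\eta$ and $|\xi^\eta|\lesssim|\eta|$.

The space $Z_B$ is defined by rational equations, so it has a basis $b_1,\dots,b_\ell$ of integer vectors. By \eqref{eq:rank} and the hypothesis, the map $\zeta\mapsto\zeta(C)$ is nonzero on $Z_B$ for each nonempty $C\subsetneq B$. Hence there is an integer vector $\zeta^*\in Z_B$ with $\zeta^*(C)\ne0$ for all such $C$.

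Let $K=\lceil1/\delta\rceil$, let $t_1,\dots,t_\ell$ be independent and uniform on $\{1,\dots,K\}$, and put
\[
 \xi=\xi^\eta+MK\zeta^*+\sum_{j=1}^\ell t_jb_j .
\]
If the integer constant $M$ is large enough, then always
\begin{equation}\label{eq:xi}
 \xi(B)=\eta,\qquad |\xi|\lesssim K,\qquad |\xi(C)|\ge K\quad\text{for }\varnothing\ne C\subsetneq B .
\end{equation}
Moreover, for every partition $\mathcal Q$ of $B$ and every $w$,
\begin{equation}\label{eq:spread}
 \Pr\bigl((\xi(C))_{C\in\mathcal Q}=w\bigr)\le K^{-\nu(\mathcal Q)}\le\delta^{\nu(\mathcal Q)} .
\end{equation}
To see this, use \eqref{eq:rank} to choose $\nu(\mathcal Q)$ of the $b_j$ whose images are linearly independent, and condition on the coefficients of the others.

\emph{Step 2: The statistic.}
Let $V_{i,E}=\rho^{-1}\exp(\delta^2|\xi_E|^2/2+\ii\,\xi_E\cdot Y_{i,E})$ if agent $i$ answers $E$, and let $V_{i,E}=0$ otherwise. Define
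\[
 \hat\phi(\eta)=\frac1n\,\Ex_\xi\prod_{E\in B}\Bigl(\sum_{i=1}^nV_{i,E}\Bigr),
\]
where $\Ex_\xi$ averages over $\xi$ only. Each inner sum depends on one unordered list, so this is a function of $\mu_n$.

For fixed $\xi$, we have $V_{i,E}=e^{\ii\xi_E\cdot u_i}\,U_{i,E}$. The variables $U_{i,E}$ are independent of each other and of the priors. They have mean one, and are bounded by a constant because $\delta|\xi|\lesssim1$. Write $V_{i,C}=\prod_{E\in C}V_{i,E}$, and let $V'_{i,C}$ be the same variable with another value $\xi'$ in place of $\xi$. For fixed $\xi$ and $\xi'$ it follows that
\begin{equation}\label{eq:moments}
 \Ex\, V_{i,C}=\phi(\xi(C)),\qquad
 \bigl|\Ex\, V_{i,C}\overline{V'_{i,C'}}\bigr|\lesssim\bigl|\phi(\xi(C)-\xi'(C'))\bigr| .
\end{equation}

Expand the product, and group its terms according to which events are assigned to the same agent. This gives $\hat\phi(\eta)=\sum_\cP S_\cP$, a sum over the partitions of $B$, with
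\[
 S_\cP=\frac1n\,\Ex_\xi\sum_{(i_C)_{C\in\cP}\text{ distinct}}\ \prod_{C\in\cP}V_{i_C,C}.
\]
The term $S_{\{B\}}$ is an average of $n$ independent bounded variables with mean $\phi(\eta)$. Its variance is $\lesssim1/n\le1/N(B)$.

\emph{Step 3: The other terms.}
Let $\cP$ have $k\ge2$ blocks. By \eqref{eq:fourier} and \eqref{eq:xi}, each block satisfies $|\phi(\xi(C))|\lesssim\delta^s\le1/n$. Therefore $|\Ex S_\cP|\lesssim n^{k-1}\delta^{ks}\le\delta^s$, which proves the bound on the bias.

Now expand $\Ex|S_\cP|^2$ using independent copies $\xi,\xi'$ and two assignments of distinct agents to the blocks. The two assignments define a partial matching $(C_1,C_1'),\dots,(C_j,C_j')$ of blocks that receive the same agent. At most $n^{2k-j}$ pairs of assignments give a particular matching. By \eqref{eq:moments}, each of the $2(k-j)$ unmatched blocks contributes a factor $\lesssim1/n$. So the total contribution of this matching is
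\[
 \lesssim\ n^{j-2}\ \Ex_{\xi,\xi'}\prod_{l=1}^j\bigl|\phi(\xi(C_l)-\xi'(C_l'))\bigr| .
\]
Let $\mathcal Q$ be the partition of $B$ that consists of $C_1,\dots,C_j$ and, if it is nonempty, the set of remaining events. Because $\xi(B)=\eta$, the values $\xi(C_1),\dots,\xi(C_j)$ determine $(\xi(C))_{C\in\mathcal Q}$. Conditioning on $\xi'$ and using \eqref{eq:spread}, we bound the last expectation by
\[
 \delta^{\nu(\mathcal Q)}\Bigl(\sum_{w\in\Lambda_X}|\phi(w)|\Bigr)^j\lesssim\delta^{\nu(\mathcal Q)} .
\]
As $j\le|\mathcal Q|$, the contribution is $\lesssim n^{|\mathcal Q|-2}\delta^{\nu(\mathcal Q)}\le1/N(B)$. The numbers of partitions and of matchings are bounded by constants, so the lemma follows.
\end{proof}

For the lower bound we allow data sets with lists of any finite length. We write $\mu+\mu'$ for the data set obtained by merging two data sets list by list. A tuple $y_C=(y_E)_{E\in C}$ is regarded as a data set with one entry in each list $E\in C$. For a function $G$ of data sets, define
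\[
 \Delta_BG(y_B)=\sum_{C\subseteq B}(-1)^{|B\setminus C|}G(y_C),
 \qquad\text{so that}\qquad G(y_C)=\sum_{B\subseteq C}\Delta_BG(y_B).
\]
Let $g_C(y_C,u)$ be the normal density of $(Y_{i,E})_{E\in C}$ given $u_i=u$. For an integrable function $h$, let $h^C(y_C)=\int h(u)g_C(y_C,u)\,du$, with $h^\varnothing=\int h$. In particular, $f^C$ is the density of one agent's answers to $C$. Each set of questions is the exact set answered by a given agent with probability at least $\beta=\min\{\rho,1-\rho\}^{|\Sigma|}$.

\begin{lemma}\label{lem:split}
Let $T$ be a bounded measurable function of data sets, let $f$ be any density, and let $G(\mu)=\Ex_fT(\mu_{n-1}+\mu)$. If $\{C_1,\dots,C_k\}$ is a partition of $B\subseteq\Sigma$, with $k=0$ when $B=\varnothing$, then
\[
 \int\bigl(\Delta_BG(y)\bigr)^2\prod_{j=1}^kf^{C_j}(y_{C_j})\,dy\ \le\ \frac{4^{|B|}\,k!}{\beta^k\,n^k}\ \Ex_fT(\mu_{n-1+k})^2 .
\]
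\end{lemma}

\begin{proof}
Consider a survey of $m=n-1+k$ agents. Let $w_i$ be the tuple of answers that agent $i$ gives, which may be empty. Then $T(w_1+\dots+w_m)$ is a symmetric function of independent and identically distributed variables.

Let $\Ex_i$ denote integration over $w_i$. For $S\subseteq\{1,\dots,m\}$ put
\[
 T_S=\prod_{i\in S}(I-\Ex_i)\prod_{i\notin S}\Ex_i\ T .
\]
These functions are orthogonal and sum to $T$; this is the Hoeffding decomposition. By symmetry, those with $|S|=k$ have the same norm. Hence $\Phi=T_{\{1,\dots,k\}}$ satisfies
\begin{equation}\label{eq:hoeffding}
 \Ex\,\Phi^2\le\binom{m}{k}^{-1}\Ex\, T^2\le\frac{k!}{n^k}\,\Ex\, T^2 .
\end{equation}

The function $\Phi(w_1,\dots,w_k)$ equals $G(w_1+\dots+w_k)$ plus a sum of functions, each of which does not depend on at least one of $w_1,\dots,w_k$. We claim that
\[
 \Delta_BG(y)=\sum_{C_1'\subseteq C_1}\cdots\sum_{C_k'\subseteq C_k}\ \prod_{j=1}^k(-1)^{|C_j\setminus C_j'|}\ \Phi(y_{C_1'},\dots,y_{C_k'}).
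\]
With $G(y_{C_1'}+\dots+y_{C_k'})$ in place of $\Phi$, this is the definition of $\Delta_B$. A function that does not depend on its $j$th argument contributes zero, because $C_j$ is nonempty and so the signs $(-1)^{|C_j\setminus C_j'|}$ sum to zero. This proves the claim.

When $y$ has density $\prod_jf^{C_j}$, the tuple $(y_{C_1'},\dots,y_{C_k'})$ has the law of $(w_1,\dots,w_k)$ conditional on each agent $j$ answering exactly $C_j'$. That event has probability at least $\beta^k$. So each of the $2^{|B|}$ terms above has mean square at most $\beta^{-k}\Ex\,\Phi^2$. The triangle inequality and \eqref{eq:hoeffding} complete the proof.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $0<\epsilon\le1$. Let $h$ be a bounded function that vanishes outside $[-1,1]^D$. Suppose that the density $f$ is at least $\epsilon$ within distance $\epsilon$ of every point at which $h\neq0$. Then for every partition $\cP$ of a nonempty $B\subseteq\Sigma$,
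\[
 \int\frac{h^B(y)^2}{\prod_{C\in\cP}f^C(y_C)}\,dy\ \lesssim\ \delta^{-\nu(\cP)}\,\|h\|_2^2 ,
\]
where the constant also depends on $\epsilon$.
\end{lemma}

\begin{proof}
Split $h$ into a number of pieces that depends only on $\epsilon$ and $D$. We may then assume that $h$ is supported in a closed cube $U$ of diameter at most $\epsilon/2$, and that $f\ge\epsilon$ within distance $\epsilon/2$ of $U$. Since $L_C$ has rank $r(C)$ and $\delta\le1$,
\[
 I_C:=\int_{|v|\le\epsilon/2}e^{-|L_Cv|^2/2\delta^2}\,dv\ \asymp\ \delta^{r(C)} .
\]

Fix $y$, and let $u^*$ minimize $|y-L_Bu|$ over $U$. As $U$ is convex, for all $u\in U$ we have
\[
 |y-L_Bu|^2\ge|y-L_Bu^*|^2+|L_B(u-u^*)|^2 .
\]
Therefore $\int_Ug_B(y,u)\,du\le I_B\,g_B(y,u^*)$. In the other direction,
\[
 g_C(y_C,u^*+v)+g_C(y_C,u^*-v)\ge2\,g_C(y_C,u^*)\,e^{-|L_Cv|^2/2\delta^2},
\]
so $f^C(y_C)\ge\epsilon\,I_C\,g_C(y_C,u^*)$. Since $g_B=\prod_{C\in\cP}g_C$, these two bounds give
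\[
 \int_Ug_B(y,u)\,du\ \lesssim\ \delta^{-\nu(\cP)}\prod_{C\in\cP}f^C(y_C).
\]
By Cauchy--Schwarz, $h^B(y)^2\le\int h(u)^2g_B(y,u)\,du\cdot\int_Ug_B(y,u)\,du$. Divide by $\prod_Cf^C(y_C)$ and integrate over $y$.
\end{proof}

Together, the last two lemmas show that $N_A$ limits the analyst's ability to tell two populations apart. Let $P_f$ denote the law of $\mu_n$ under $f$.

\begin{proposition}\label{prop:tv}
Suppose that $h$ and the two densities $f$ and $f+h$ satisfy the hypotheses of Lemma~\ref{lem:overlap}, and that $h^B=0$ for every $B$ that does not connect $A$. Then
\[
 d_{\mathrm{TV}}(P_f,P_{f+h})\ \lesssim\ \sqrt{N_A}\,\|h\|_2,
\]
where the constant also depends on $\epsilon$.
\end{proposition}

\begin{proof}
Let $|T|\le1$. For $\tau\in[0,1]$, let $f_\tau=f+\tau h$ and $G_\tau(\mu)=\Ex_{f_\tau}T(\mu_{n-1}+\mu)$. The expectation $\Ex_{f_\tau}T(\mu_n)$ is a polynomial in $\tau$. By symmetry, its derivative is $n\int h(u)\,\Ex[G_\tau(w_1)\mid u_1=u]\,du$, where $w_1$ is the tuple of answers given by agent $1$. She answers all of $B$ with probability $\rho^{|B|}$, so expanding $G_\tau$ in the differences $\Delta_B$ gives
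\[
 \frac{d}{d\tau}\Ex_{f_\tau}T(\mu_n)=n\sum_{B\subseteq\Sigma}\rho^{|B|}\int\Delta_BG_\tau(y)\,h^B(y)\,dy .
\]
Only families $B$ that connect $A$ contribute. For each of them, choose a partition $\cP$ that attains $N(B)$. Apply Cauchy--Schwarz with the weight $\prod_{C\in\cP}f_\tau^C$, and then Lemmas~\ref{lem:split} and~\ref{lem:overlap}. The contribution of $B$ is, in absolute value,
\[
 \lesssim\ n\cdot n^{-|\cP|/2}\cdot\delta^{-\nu(\cP)/2}\|h\|_2=\sqrt{N(B)}\,\|h\|_2 .
\]
Integrate over $\tau$ and take the supremum over $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $N=N_A$ and $u=(t,t')$, where $t\in\R^a$ holds the coordinates in $A\setminus\{0\}$. The vector $t$ is a one-to-one function of $p(\cdot|A)$. Estimating $\pi_A$ in total variation is thus the same as estimating the law of $t$.

\medskip\noindent\textbf{Upper bound.}
If $N\le1$ there is nothing to prove. Otherwise let $B$ attain $N$. Every partition of $B$ into two blocks has $\delta^{-\nu(\cP)}\ge N>1$, so Lemma~\ref{lem:estimator} applies. Put $J=N^{1/(2s+a)}$, and note that $J\le n^{1/s}\le1/\delta$.

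The numbers $\phi(\eta)$, $\eta\in\Lambda_A$, are the Fourier coefficients of the density of $t$. Estimate those with $|\eta|\le J$ by $\hat\phi(\eta)$ and the others by zero. By \eqref{eq:fourier}, the mean squared $L^2$ error of the resulting series on $[-\pi,\pi]^a$ is
\[
 \lesssim\ J^a/N+J^{-2s}\ \asymp\ N^{-2s/(2s+a)} .
\]
The expected $L^1$ error is therefore $\lesssim N^{-s/(2s+a)}$. Taking the positive part of the real part and normalizing it to a density at most doubles the $L^1$ error. (If the positive part vanishes, use any density.)

Now suppose that the conditions in the last sentence of the theorem hold, and that $N>1$. If $|B|=2$, then $\nu>0$ forces the two events to share two states. So $|B|\le2$ is excluded. The partition into singletons has $\nu\le(|B|-1)D$, and hence $n^{|B|-2}<\delta^{-(|B|-1)D}$. As $|B|\ge3$, this gives $n\delta^{2D}\le1$, and $n\delta^s\le1$ holds automatically.

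\medskip\noindent\textbf{Lower bound.}
\emph{Step 1: Perturbations.}
Let $\mathcal D$ be the product of the directional derivatives along the vectors $\mathbf 1_S$, over all $S\subseteq X\setminus\{0\}$ that meet $A$. Let $\ell\ge1$ be its order. Fix a nonzero smooth function $\psi$ with compact support in $(0,1/2)^a$. Fix a smooth function $\chi$ with compact support in $(0,1/2)^{D-a}$ and integral one; if $a=D$, let $\chi=1$.

Let $1/b=\lceil\max\{1,N\}^{1/(2s+a)}\rceil$. Divide $[0,1/2]^a$ into $b^{-a}$ cubes of side $b/2$, with lower corners $t_j$. For a small constant $\gamma>0$, define
\[
 h_j(t,t')=\gamma\,b^{s+\ell}\ \mathcal D\Bigl[\psi\Bigl(\frac{t-t_j}{b}\Bigr)\chi(t')\Bigr],\qquad
 f_\omega=f_0+\sum_j\omega_jh_j,\quad \omega\in\{0,1\}^{b^{-a}} .
\]
The $h_j$ have disjoint supports in $[0,1/2]^D$ and integrate to zero. Their derivatives up to order $s$ are $\lesssim\gamma$, and $\|h_j\|_2^2\lesssim\gamma^2b^{2s+a}$. For small $\gamma$, every $f_\omega$ belongs to $\cF$ and is at least a fixed $\epsilon\in(0,1/4]$ on $[-1/4,3/4]^D$.

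\emph{Step 2: Neighboring populations are hard to distinguish.}
If $B$ does not connect $A$, some component $S$ of $(X,\sim_B)$ meets $A$ and omits $0$. Then $L_B\mathbf 1_S=0$, so $g_B(y,\cdot)$ is constant in the direction $\mathbf 1_S$. Integration by parts gives $h_j^B=0$. If $\omega$ and $\omega'$ differ in one coordinate, Proposition~\ref{prop:tv} now yields
\[
 d_{\mathrm{TV}}(P_{f_\omega},P_{f_{\omega'}})\lesssim\gamma\sqrt{Nb^{2s+a}}\le\gamma .
\]
Fix $\gamma$ so that this distance is at most $1/2$.

\emph{Step 3: Their targets differ.}
Integrating $h_j$ over $t'$ gives $\gamma b^s(\mathcal D_A\psi)((t-t_j)/b)$. Here $\mathcal D_A$ is the product of the derivatives along the nonzero vectors $\mathbf 1_{S\cap A}$. A nonzero function with compact support has a nonzero derivative in every direction, so $\mathcal D_A\psi\ne0$. Changing $\omega_j$ therefore changes the law of $t$ only on the $j$th cube, and by an amount $\asymp b^{s+a}$ in $L^1$.

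We finish with Assouad's argument \citep[Chapter 2]{tsybakov2009}. Draw $\omega$ uniformly. Given any estimator, guess $\omega_j$ by choosing whichever of the two possible measures on the $j$th cube is closer to the estimate there. By Step 2, each guess is wrong with probability at least $1/4$. A wrong guess implies an error $\gtrsim b^{s+a}$ on that cube. Summing over the $b^{-a}$ cubes gives
\[
 R_A(n,\delta)\gtrsim b^s\asymp\min\{1,N^{-s/(2s+a)}\}.\qedhere
\]
\end{proof}

\section{(Non-)Linkability}

Having determined what can be learned about the population, we ask what can be learned about its members. Let $B_0$ connect $A$, so that one agent's answers to $B_0$ would reveal her posterior on $A$ up to noise. A \emph{linking rule} for $B_0$ looks at all of $\mu_n$ and proposes at most $n$ tuples, each made of one observed answer to every event in $B_0$. It \emph{links} an agent if she answered every event in $B_0$ and her tuple is among those proposed.

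Estimation succeeds when $N_A$ is large. The next result shows that linking a positive fraction of the agents requires $N_A$ to be comparable to $n$.

\begin{theorem}\label{thm:link}
Let $0<\rho<1$ and $n\to\infty$, with $\delta$ depending on $n$. Let $B_0$ connect $A$.
\begin{enumerate}
\item If $N_A/n\to0$, the expected fraction of agents linked tends to zero, uniformly over linking rules and over $f\in\cF$.
\item If $n^{|\cP|-1}\delta^{\nu(\cP)}\to0$ for every partition $\cP$ of $B_0$ with at least two blocks, some rule links all but $o(n)$, in expectation, of the agents who answered every event in $B_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part 1.}
By symmetry, it suffices to bound the probability that agent $1$ is linked. Fix $\epsilon>0$ and let $h=f\,\mathbf 1_{\{f\ge2\epsilon\}}$. Then $\int(f-h)\le2^{D+1}\epsilon$. Members of $\cF$ are uniformly Lipschitz, so Lemma~\ref{lem:overlap} applies to $f$ and $h$, with a smaller constant in place of $\epsilon$. In this part, implied constants may depend on $\epsilon$.

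Let $\mathcal L$ be the rule, extended to propose nothing on data sets where it is undefined. For a tuple $z$, put $G_z(\mu)=\Pr(z\in\mathcal L(\mu_{n-1}+\mu))$. Answers have continuous distributions, and only observed answers are proposed. Hence $G_{y_{B_0}}(y_C)=0$ unless $C\supseteq B_0$. Expanding as in Proposition~\ref{prop:tv}, the probability that agent $1$ is linked and $f(u_1)\ge2\epsilon$ equals
\begin{equation}\label{eq:link}
 \sum_{B\supseteq B_0}\rho^{|B|}\int\Delta_BG_{y_{B_0}}(y)\,h^B(y)\,dy .
\end{equation}

Fix $B\supseteq B_0$ and a partition $\cP=\{C_1,\dots,C_k\}$ that attains $N(B)$. Order the blocks so that exactly $C_1,\dots,C_j$ meet $B_0$, and let $B'$ be the union of the others. We claim that
\begin{equation}\label{eq:linkclaim}
 \int\bigl(\Delta_BG_{y_{B_0}}(y)\bigr)^2\prod_{l=1}^kf^{C_l}(y_{C_l})\,dy\lesssim n^{1-k}.
\end{equation}
The function $\Delta_BG_{y_{B_0}}(y)$ is a signed sum, over sets $C$ with $B_0\subseteq C\subseteq B\setminus B'$, of the terms $\Delta_{B'}[G_{y_{B_0}}(y_C+\cdot)](y_{B'})$. Fix $C$ and the coordinates $y_{C_1},\dots,y_{C_j}$. Apply Lemma~\ref{lem:split} to the partition $\{C_{j+1},\dots,C_k\}$ of $B'$ and the function
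\[
 T(\mu)=\mathbf 1\{y_{B_0}\in\mathcal L(\mu+y_C)\}.
\]
Then integrate over the fixed coordinates. The mean square of the term is
\[
 \lesssim\ n^{-(k-j)}\,\Pr\bigl(y_{B_0}\in\mathcal L(\mu_{n-1+k-j}+y_C)\bigr),
\]
where $y_{C_1},\dots,y_{C_j}$ are now independent with densities $f^{C_l}$.

Consider a survey of $n-1+k$ agents. Let $F$ be the event that each agent $l\le j$ answers all of $B_0\cap C_l$ and that the tuple assembled from these answers is proposed. The last probability is that of $F$ conditional on each agent $l\le j$ answering exactly $C\cap C_l$. It is thus at most $\beta^{-j}\Pr(F)$. There are at least $n^j$ ordered choices of $j$ distinct agents. Different choices almost surely assemble different tuples, and at most $n$ tuples are proposed. By symmetry, $\Pr(F)\le n^{1-j}$. This proves \eqref{eq:linkclaim}.

By Cauchy--Schwarz and Lemma~\ref{lem:overlap}, the term of $B$ in \eqref{eq:link} is $\lesssim(n^{1-k}\delta^{-\nu(\cP)})^{1/2}=(N(B)/n)^{1/2}$. Every $B\supseteq B_0$ connects $A$, so \eqref{eq:link} is $\lesssim(N_A/n)^{1/2}$. Let $n\to\infty$ and then $\epsilon\to0$.

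\medskip\noindent\textbf{Part 2.}
Accept a tuple if its orthogonal projection onto $Z_{B_0}$ has length at most $\tau\delta$. For a genuine tuple this projection is pure noise, so it is accepted with probability tending to one as $\tau\to\infty$.

Suppose instead that the tuple takes the blocks of $\cP$ from distinct agents, with $|\cP|\ge2$. Given the errors, its projection is an affine function of these agents' priors, and by \eqref{eq:rank} this function has rank $\nu(\cP)$. The priors have bounded density and bounded support, so the tuple is accepted with probability $\lesssim(\tau\delta)^{\nu(\cP)}$. The expected number of false acceptances is $\lesssim\sum_{|\cP|\ge2}n^{|\cP|}(\tau\delta)^{\nu(\cP)}$. This is $o(n)$ if $\tau\to\infty$ slowly enough.

Propose the accepted tuples, or any $n$ of them if there are more. The number of genuine tuples dropped at this last step is at most the number of false acceptances.
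\end{proof}

\section{Design}

We now use the formula to compare designs. In this section $A=X$, $X\notin\Sigma$, $0<\rho<1$ and $s\ge2D$. Define
\[
 \kappa=\max_{B\text{ connects }X}\ \min_{|\cP|\ge2}\ \frac{\nu(\cP)}{|\cP|-1},
 \qquad
 \lambda=\max_{B\text{ connects }X}\ \min_{|\cP|\ge2}\ \frac{\nu(\cP)}{|\cP|-2},
\]
where $\cP$ ranges over partitions of $B$. We read $0/0$ as $0$, and $\nu/0$ as $\infty$ when $\nu>0$. Partitions into singletons show that $\kappa\le D$. They also show that $\lambda<\infty$ unless $X$ is the union of two events that share at least two states. Comparing denominators gives $\kappa<\lambda$ whenever $\kappa>0$.

The first consequence is that a design has a finite capacity.

\begin{corollary}\label{cor:capacity}
We have $N_X\le\delta^{-\kappa}$ for all $n$, and $N_X=n$ for $n\le\delta^{-\kappa}$. Consequently
\[
 \inf_nR_X(n,\delta)\asymp\delta^{\kappa s/(2s+D)},
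\]
and this order is attained at $n=\lfloor\delta^{-\kappa}\rfloor$.
\end{corollary}

\begin{proof}
Each $B$ that connects $X$ has a partition with $k\ge2$ blocks and $\nu\le\kappa(k-1)$. Writing $n=x\delta^{-\kappa}$, we obtain
\begin{equation}\label{eq:capacity}
 N(B)\le\min\{x,\,x^{2-k}\}\,\delta^{-\kappa}\le\delta^{-\kappa}.
\end{equation}
If $B$ attains $\kappa$ and $n\le\delta^{-\kappa}$, then $\delta^{-\nu(\cP)}\ge n^{|\cP|-1}$ for every $\cP$, so $N(B)=n$. Since $\kappa\le s$, both bounds of Theorem~\ref{thm:main} apply in this range. Its lower bound applies for all $n$.
\end{proof}

The second consequence describes what happens as the survey grows.

\begin{corollary}\label{cor:regimes}
Suppose that $\lambda<\infty$. Let $\delta\to0$ and $n=\lfloor\delta^{-\alpha}\rfloor$, with $\alpha>0$ fixed.
\begin{enumerate}
\item If $\alpha\le\kappa$, then $R_X(n,\delta)\asymp n^{-s/(2s+D)}$, as if the priors were observed.
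\item If $\kappa<\alpha<\lambda$, then $R_X(n,\delta)\to0$. Yet every linking rule, for every family that connects $X$, links a vanishing expected fraction of the agents.
\item If $\alpha\ge\lambda$, then $R_X(n,\delta)$ is bounded away from zero.
\end{enumerate}
\end{corollary}

\begin{proof}
As $\lambda<\infty$, Theorem~\ref{thm:main} holds for all $n$ and $\delta$. Part 1 follows from Corollary~\ref{cor:capacity}. The term of a partition in \eqref{eq:N} has order $\delta^{\alpha(|\cP|-2)-\nu(\cP)}$. If $\alpha<\lambda$, all these terms diverge for a family that attains $\lambda$. If $\alpha\ge\lambda$, every family has a bounded term. Finally, $\alpha>\kappa$ gives $N_X/n\le\delta^{-\kappa}/n\to0$, so Theorem~\ref{thm:link} applies.
\end{proof}

The analyst cannot escape part 3 by discarding answers, since she cannot discard the same agents from every list. A designer can escape it by recording a group label with each answer. Suppose that $\kappa>0$ and that there are $m$ labeled groups, each of $n=\lfloor\delta^{-\kappa}\rfloor$ agents. Averaging the statistics of Lemma~\ref{lem:estimator} over the groups gives mean squared error $\lesssim1/(mn)+\delta^{2s}$. If $mn\delta^s\le1$, the proof of the upper bound then delivers the rate for $mn$ observed priors.

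It remains to find the range of $\kappa$.

\begin{proposition}\label{prop:design}
\leavevmode
\begin{enumerate}
\item If $(X,\sim_\Sigma)$ is separable, then $\kappa=0$.
\item If $(X,\sim_\Sigma)$ is nonseparable, then $\kappa\ge1/D$. A cycle of binary events through all the states has $\kappa=1/D$ and $\lambda=1/(D-1)$.
\item If every event has at most $q$ states, where $2\le q\le D$, then
\[
 \kappa\ \le\ q-1-\frac{D+1-q}{\binom{D+1}{q}-1},
\]
with equality when $\Sigma$ consists of all events with $q$ states.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Part 1.} We can write $X=X_1\cup X_2$, where $X_1$ and $X_2$ each have at least two states, share exactly one, and every event lies in one of them. Any $B$ that connects $X$ splits accordingly into two nonempty blocks. Since $H_{X_1}\cap H_{X_2}=\{0\}$, this partition has $\nu=0$.

\medskip\noindent\textbf{Part 2.} Let $\cP$ be a partition of $\Sigma$ with at least two blocks. We claim that for some collection of at most $D+1$ blocks, the sum of the spaces $W_C$ is not direct. This is clear if an edge of the graph lies in events from two different blocks.

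Otherwise each edge belongs to exactly one block. In a nonseparable graph, any two edges lie on a common cycle \citep[Theorem 5.2]{bondy2008}. So there is a cycle, of length at most $D+1$, that uses at least two blocks. Orient it, and add up the vectors $e_x-e_y$ of its edges separately for each block it uses. The results are nonzero vectors $w_C\in W_C$ with sum zero. This proves the claim.

Merging these blocks lowers $|\cP|$ by at most $D$ and lowers $\nu(\cP)$ by at least one. By induction, $\nu(\cP)\ge(|\cP|-1)/D$.

For a cycle of binary events, every partition of $\Sigma$ into two or more blocks has $\nu=1$, and there can be as many as $D+1$ blocks. Every partition of a proper subfamily has $\nu=0$. This gives the stated values.

\medskip\noindent\textbf{Part 3.} Let $m=\binom{D+1}{q}$, $\gamma=(D+1-q)/(m-1)$ and $\kappa^*=q-1-\gamma$. Then $0<\gamma\le1$ and $m\gamma=D-\kappa^*$. For an event $E$, the number $|E|-1-\kappa^*$ equals $\gamma$ if $|E|=q$, and is at most zero if $|E|<q$. Hence, for any $B$ that connects $X$,
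\[
 \sum_{E\in B}(|E|-1-\kappa^*)\le D-\kappa^* .
\]
This says that the partition into singletons has $\nu\le\kappa^*(|B|-1)$. So $\kappa\le\kappa^*$.

Now let $\Sigma$ consist of all events with $q$ states, and let $C\subseteq\Sigma$ be nonempty with $r(C)=r$. Identifying one state from each component of $(X,\sim_C)$ leaves $r+1$ states and keeps the events of $C$ distinct. Thus $|C|\le\binom{r+1}{q}$. This binomial coefficient is convex in $r$, equals $1$ at $r=q-1$, and equals $m$ at $r=D$. It follows that $|C|-1\le(r-q+1)/\gamma$, that is, $\gamma|C|\le r(C)-\kappa^*$. Summing over the blocks of any partition of $\Sigma$ gives $\nu(\cP)\ge\kappa^*(|\cP|-1)$.
\end{proof}

In particular, binary questions always have $\kappa<1$, however many are asked. The graph decides whether $\kappa$ is positive, but it does not determine its value.

\begin{example}
Let $X=\{0,1,2,3\}$. The design $\{\{0,1,2\},\{1,2,3\}\}$ has $\kappa=1$. The five pairs contained in these two events induce the same graph. For that design, the partition of a connecting family $B$ into singletons gives the ratio $(|B|-3)/(|B|-1)\le1/2$. Its capacity is thus at most the square root of the capacity of the first design.
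\end{example}

\section{Conclusion}

We have found the rate at which anonymous conditional beliefs reveal the distribution of priors, for every family of events. The results apply equally to the choice model of \citet{luce1959}, with events read as menus, priors as Luce weights, and answers as noisy individual choice probabilities. Theorem~\ref{thm:main} with a general target $A$ then gives the accuracy with which the distribution of choice probabilities on an unobserved menu can be predicted.

The question, the identification problem and the role of nonseparability come from \citet{cmm2026}, who work with exact data and finitely supported populations. In statistics, unlinked lists are called a broken sample \citep{degroot1980,bai2005}. For two lists with a known joint law, \citet{jiao2025} determine when dependence can be detected. \citet{bi2026} estimate a parametric joint law from many independent pairs of lists. \citet{gong2026} show that the coefficient of a shuffled regression can be estimated at noise levels at which matching is impossible, a parametric counterpart of part 2 of Corollary~\ref{cor:regimes}. Theorem~\ref{thm:main} treats any number of lists, a single sample and an unknown nonparametric law. Its lower bound compares two laws that are both strongly dependent across lists, so it is not a statement about detecting dependence.

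The closest work on many lists is \citet{wang2026}. For known Gaussian and product laws, also with missing records, they show that lists can be matched when their \emph{shared information} exceeds $\log n$, and not when it falls short. Shared information is a minimum over partitions with denominator $|\cP|-1$, which originates in the theory of secret keys \citep{csiszar2004,chan2015}. Our $\kappa\log(1/\delta)$ is the corresponding quantity. Theorem~\ref{thm:link} is a version of their matching threshold for the present model, and its second part uses a simple form of their test. What is new here is the exact rate of estimation, together with the capacity bound and the second threshold $\lambda$, whose denominator is $|\cP|-2$.

Several of our tools have antecedents. Products of Fourier coefficients whose frequencies cancel are the higher-order spectra of signal processing; see, for example, \citet{bendory2018}. A cycle of binary events resembles the protocol of \citet{ishai2006}, in which a secret is split into anonymous additive shares; its security is analyzed by \citet{ghazi2020} and \citet{balle2020}. Lemma~\ref{lem:split} lets agents who answer only some questions conceal the links of the others. This is similar in spirit to the privacy blanket of \citet{balle2019}.

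Two cases remain open. First, we have not proved the impossibility results for $\rho=1$, where no answer is ever missing; the argument of Lemma~\ref{lem:split} needs partial questionnaires. Second, when $n\delta^s>1$ and either $s<2D$ or two overlapping events cover the target, we have a lower bound but not always a matching upper bound. In that range the fine structure of the density can be confused with sampling fluctuations, and the rate may take a different form.

\end{document}
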